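\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{{\cal C}}

\begin{document}
\title{The explosion threshold and the first integrals of a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the three theorems of Berestycki, Kiselev, Novikov and
Ryzhik on the explosion threshold in an incompressible flow: the lower bound
independent of the flow, the criterion for the threshold to diverge with the
flow amplitude, and the asymptotics in cellular flows. The first is obtained
from a single test function. The other two follow from one more general result:
for every incompressible flow, in every dimension, the threshold converges as
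the amplitude grows to the threshold of a limit problem posed on the first
integrals of the flow.
\end{abstract}

\section{Introduction}

\subsection{The explosion problem}

The steady temperature of a stirred reacting fluid in a vessel with cold walls
is modeled by
\begin{equation}\label{main}
-\Delta\phi+u\cdot\nabla\phi=\lambda g(\phi)\ \hbox{ in $\Omega$},\qquad
\phi=0\ \hbox{ on $\partial\Omega$}.
\end{equation}
Here $\Omega\subset\Rm^n$ is a bounded domain, and the flow
$u\in C^1(\bar\Omega)$ satisfies $\nabla\cdot u=0$. It need not be tangent to
the boundary. The reaction rate $g\in C^1[0,\infty)$ is increasing and convex,
and
\[
g(0)>0,\qquad \int_0^\infty\frac{ds}{g(s)}<\infty .
\]
By a solution we mean a non-negative weak solution in
$H_0^1(\Omega)\cap L^\infty(\Omega)$. For $\lambda>0$ and a smooth domain, or a
planar domain with corners, elliptic regularity \cite{GT} identifies these with
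the positive classical solutions. The explosion threshold $\lambda^*(u)$ is the
supremum of the $\lambda$ for which a solution exists.

The theory for $u=0$ goes back to Joseph and Lundgren \cite{JL}, Keener and
Keller \cite{KK}, and Crandall and Rabinowitz \cite{CR}. The flow was added
in \cite{BKJS}, where computations showed that stirring can lower the threshold
as well as raise it. Berestycki, Kiselev, Novikov and Ryzhik \cite{BKNR} then
proved three theorems. The threshold has a positive lower bound independent of
$u$. The threshold for the flow $Au$ diverges as $A\to+\infty$ exactly when $u$
has no non-zero first integral in $H_0^1(\Omega)$. In a planar cellular flow it
converges to the least of the thresholds of certain averaged problems, one for
each cell, of the type introduced by Freidlin \cite{Freidlin}.

Later, Iyer, Novikov, Ryzhik and Zlato\v s \cite{INRZ} found a sharp bound for
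the exit time by symmetrization, and Novikov \cite{Novikov} showed that stirring
cannot lower the threshold in a ball. Aghajani and Tehrani \cite{AT} estimated
the threshold in terms of the exit time, and Guo and Gordon \cite{GG} studied
flows of small amplitude. Our purpose is to prove all three theorems of
\cite{BKNR} by one short argument.

\subsection{The main results}

We begin with Theorem 1.2 of \cite{BKNR}, and with the linear estimate behind it,
which is Lemma 1.3 there.

\begin{thm}\label{thm-lower}
There is $\lambda_0>0$, depending only on $n$, $|\Omega|$ and $g$, such that
$\lambda^*(u)\ge\lambda_0$ for every incompressible flow $u$.
\end{thm}

\begin{lemma}\label{lem-lp}
Let $p\ge1$, $p>n/2$ and $f\in L^p(\Omega)$. The solution $q\in H_0^1(\Omega)$ of
$-\Delta q+u\cdot\nabla q=f$ satisfies $\|q\|_\infty\le C\|f\|_p$, where $C$
depends only on $n$, $p$ and $|\Omega|$.
\end{lemma}

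The proof in \cite{BKNR} goes through the parabolic problem and a Nash
inequality. One can also use Stampacchia's level set method \cite{Stampacchia}
(the estimate is recorded in \cite[Theorem 2.9]{FS}) or, for the exit time,
symmetrization \cite{INRZ}. Our proof has no iteration, differential inequality
or rearrangement: we test the adjoint equation with one bounded function and
apply the Sobolev inequality once. Its ingredients are classical. Test functions
of this kind are standard in the $L^1$ theory that began with Boccardo and
Gallou\"et \cite{BG}, and the use of duality goes back to \cite{Stampacchia}.

Next, fix $u$ and write $\lambda^*(A)$ for the threshold of the flow $Au$. Let
\[
V=\{v\in H_0^1(\Omega):\ u\cdot\nabla v=0\hbox{ a.e.}\}
\]
be the space of first integrals. The limit problem is to find a bounded
non-negative $\phi\in V$ with
\begin{equation}\label{limit}
\int_\Omega\nabla\phi\cdot\nabla v=\lambda\int_\Omega g(\phi)v
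\quad\hbox{ for all $v\in V$}.
\end{equation}
Let $\lambda^*_\infty\in[0,+\infty]$ be the supremum of the $\lambda$ for which
it is solvable.

\begin{thm}\label{thm-limit}
For every incompressible flow $u$ we have
$\lim_{A\to+\infty}\lambda^*(A)=\lambda^*_\infty$.
\end{thm}

To our knowledge this theorem is new. Its linear counterparts are known:
Berestycki, Hamel and Nadirashvili \cite{BHN} found the limit of the principal
eigenvalue in terms of $V$, and Franke and Sheu \cite{FrS}, following
\cite{BGW}, proved convergence of the resolvent on closed manifolds. See also
\cite{BvR} for averaging by Dirichlet forms. Such results give convergence in an
integral norm, whereas a super-solution has to satisfy a pointwise inequality.
The observation that shortens the proof is that uniform convergence need not be
proved. An approximate super-solution fails by a defect that is small in $L^p$,
and Lemma~\ref{lem-lp} removes this defect with a uniformly small correction.

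A first consequence is Theorem 1.4 of \cite{BKNR}.

\begin{thm}\label{thm-infty}
The threshold $\lambda^*(A)$ tends to $+\infty$ as $A\to+\infty$ if $V=\{0\}$,
and has a finite limit otherwise.
\end{thm}

The original proof relies on the eigenvalue asymptotics of \cite{BHN} and on the
relaxation enhancement theorem of \cite{CKRZ}. We use neither.

A second consequence is the cellular flow theorem
\cite[Theorem 3.4]{BKNR}, stated below as Theorem~\ref{thm-cell}. Its original
proof requires pointwise estimates near the separatrices, correctors along the
streamlines, an approximation that avoids the saddles, and two further iteration
schemes to join the pieces. Here it is enough to compute $V$: a first integral
vanishes on the separatrices, so (\ref{limit}) splits into one equation for each
cell.

No result of the papers just mentioned is assumed below. Besides the
Lax--Milgram, Sobolev and Rellich theorems, we use only calculus in Sobolev
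spaces and the co-area formula.

\section{Basic properties of the threshold}

\subsection{The critical parameter}

If $q\in H_0^1(\Omega)$ and $F$ is Lipschitz with $F(0)=0$, then
\begin{equation}\label{cancel}
\int_\Omega F(q)\,u\cdot\nabla q=0 .
\end{equation}
Indeed, for $q\in C_c^\infty(\Omega)$ the integrand is the divergence of
$u\int_0^qF$, and the general case follows by density. With $F(s)=s$ this says
that $u\cdot\nabla$ is skew-symmetric on $H_0^1(\Omega)$. By the Lax--Milgram
theorem, $-\Delta+u\cdot\nabla$ has an inverse
$G_u:H^{-1}(\Omega)\to H_0^1(\Omega)$, whose norm is bounded independently of $u$
and whose adjoint is $G_{-u}$. For $q=G_uf$ and piecewise $C^1$ functions $F$ as
above, (\ref{cancel}) gives
\begin{equation}\label{energy}
\int_\Omega F'(q)|\nabla q|^2=\langle f,F(q)\rangle .
\end{equation}
Taking $F(s)=\min(s,0)$, we see that $f\ge0$ implies $G_uf\ge0$. Thus $G_u$
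preserves order.

Problem (\ref{main}) now reads $\phi=\lambda G_ug(\phi)$. We state the usual
monotone iteration in a form that will also apply to (\ref{limit}).

\begin{lemma}\label{lem-super}
Let $G$ be a bounded, order-preserving linear operator on $L^2(\Omega)$, and let
$\lambda\ge0$. Suppose that a bounded function $\psi\ge0$ is a super-solution,
that is, $\lambda Gg(\psi)\le\psi$. Then $\phi=\lambda Gg(\phi)$ has a solution
with $0\le\phi\le\psi$.
\end{lemma}
{\bf Proof.} Set $\phi_0=0$ and $\phi_{k+1}=\lambda Gg(\phi_k)$. By induction,
$0\le\phi_k\le\phi_{k+1}\le\psi$. Pass to the limit by dominated convergence.
$\Box$

\medskip
A solution for one value of $\lambda$ is a super-solution for all smaller values.
Hence solutions exist for every $\lambda\ge0$ below the threshold.

\subsection{A bound below the threshold}

The following lemma rests on a change of variable due to Brezis, Cazenave, Martel
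and Ramiandrisoa \cite{BCMR}, which is used for the same purpose in \cite{BKNR}.

\begin{lemma}\label{lem-bound}
For each $\theta\in(0,1)$ there is $K(\theta)$, depending only on $\theta$ and
$g$, such that (\ref{main}) has a solution $\phi\le K(\theta)$ whenever
$0<\lambda<\theta\lambda^*(u)$.
\end{lemma}
{\bf Proof.} Put $I(s)=\int_0^sdr/g(r)$, $\Phi(s)=I^{-1}(\theta I(s))$ and
$K(\theta)=I^{-1}(\theta I(\infty))$. Then
$0\le\Phi(s)\le\min(s,K(\theta))$, and, since $g$ is increasing and convex,
\[
\Phi'(s)=\frac{\theta g(\Phi(s))}{g(s)}>0,\qquad
\Phi''(s)=\Phi'(s)\,\frac{\theta g'(\Phi(s))-g'(s)}{g(s)}\le0 .
\]
Let $w$ solve (\ref{main}) with the parameter $\lambda/\theta<\lambda^*(u)$. The
function $\psi=\Phi(w)\in H_0^1(\Omega)$ satisfies, in the weak sense,
\[
-\Delta\psi+u\cdot\nabla\psi
=\frac{\lambda}{\theta}\Phi'(w)g(w)-\Phi''(w)|\nabla w|^2\ge\lambda g(\psi).
\]
Hence $\lambda G_ug(\psi)\le\psi\le K(\theta)$, and Lemma~\ref{lem-super}
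applies. $\Box$

\medskip
Every solution satisfies $\phi\ge\lambda g(0)G_u1$. Taking $\theta=1/2$, we find
that $\lambda^*(u)$ is finite and that
\begin{equation}\label{upper}
\lambda^*(u)\,\|G_u1\|_\infty\le 2K(1/2)/g(0).
\end{equation}

\subsection{A lower bound independent of the flow}

\subsubsection*{Proof of Lemma~\ref{lem-lp}}

Let $p'$ be the exponent conjugate to $p$. Since $p>n/2$, we may fix
$b\in(0,1/2)$ so close to $1/2$ that $H_0^1(\Omega)$ embeds in
$L^{p'/b}(\Omega)$. In particular, $L^p(\Omega)\subset H^{-1}(\Omega)$.

Take a bounded $\rho\ge0$ with $\int_\Omega\rho=1$, and set $w=G_{-u}\rho\ge0$ and
$z=(1+w)^b-1\in H_0^1(\Omega)$. Apply (\ref{energy}) to $w$, with
$F(s)=1-(1+s)^{2b-1}$ for $s\ge0$. As $F\le1$, we get
\[
\frac{1-2b}{b^2}\int_\Omega|\nabla z|^2=\int_\Omega F'(w)|\nabla w|^2
=\int_\Omega\rho F(w)\le1 .
\]
The Sobolev inequality gives
$\|w\|_{p'}\le\|1+z\|_{p'/b}^{1/b}\le C(n,p,|\Omega|)$. Therefore
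\[
\Big|\int_\Omega\rho\,G_uf\Big|=\Big|\int_\Omega fw\Big|\le C\|f\|_p .
\]
Since $\rho$ is an arbitrary bounded probability density,
$\|G_uf\|_\infty\le C\|f\|_p$. $\Box$

\subsubsection*{Proof of Theorem~\ref{thm-lower}}

By Lemma~\ref{lem-lp}, $G_u1\le M$ with $M=M(n,|\Omega|)$. For
$\lambda_0=1/(Mg(1))$ the constant $\psi=1$ satisfies
$\lambda_0G_ug(\psi)\le\psi$. By Lemma~\ref{lem-super},
$\lambda^*(u)\ge\lambda_0$. $\Box$

\section{The limit of a strong flow}

\subsection{The linear problem}

From now on $u$ is fixed, and we write $G_A$ for $G_{Au}$. The space $V$ is closed
in $H_0^1(\Omega)$. Hence for $f\in L^2(\Omega)$ there is a unique
$G_\infty f\in V$ such that
\begin{equation}\label{Ginf}
\int_\Omega\nabla G_\infty f\cdot\nabla v=\int_\Omega fv\quad\hbox{ for all $v\in V$},
\end{equation}
and the limit problem (\ref{limit}) reads $\phi=\lambda G_\infty g(\phi)$. The
next lemma follows the compactness argument of \cite{BHN}; compare
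\cite[Theorem 1]{FrS}.

\begin{lemma}\label{lem-linear}
If $A_k\to+\infty$ and $f_k\to f$ in $L^2(\Omega)$, then
$G_{A_k}f_k\to G_\infty f$ in $L^2(\Omega)$.
\end{lemma}
{\bf Proof.} The functions $q_k=G_{A_k}f_k$ are bounded in $H_0^1(\Omega)$. Let $q$
be the limit of a subsequence, weakly in $H_0^1(\Omega)$ and strongly in
$L^2(\Omega)$. Since $u\cdot\nabla q_k=(f_k+\Delta q_k)/A_k\to0$ in
$H^{-1}(\Omega)$, we have $q\in V$. For $v\in V$, skew-symmetry gives
$\int v\,u\cdot\nabla q_k=0$, so that $\int\nabla q_k\cdot\nabla v=\int f_kv$.
Passing to the limit, we obtain $q=G_\infty f$. As the limit does not depend on
the subsequence, the whole sequence converges. $\Box$

\medskip
In particular $G_\infty$ preserves order, so Lemma~\ref{lem-super} applies to it,
and (\ref{limit}) is solvable for all $0\le\lambda<\lambda^*_\infty$.

\subsection{Convergence of the critical parameter}

\subsubsection*{Proof of Theorem~\ref{thm-limit}}

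{\bf Step 1: the upper limit.} Let $0<\lambda<\limsup_{A\to+\infty}\lambda^*(A)$.
Choose $\theta<1$ and $A_k\to+\infty$ with $\lambda<\theta\lambda^*(A_k)$.
Lemma~\ref{lem-bound} gives solutions
\[
\phi_k=\lambda G_{A_k}g(\phi_k),\qquad 0\le\phi_k\le K(\theta).
\]
They are bounded in $H_0^1(\Omega)$, so a subsequence converges in $L^2(\Omega)$
to some $\phi$ with $0\le\phi\le K(\theta)$. Then $g(\phi_k)\to g(\phi)$ in
$L^2(\Omega)$, and Lemma~\ref{lem-linear} gives $\phi=\lambda G_\infty g(\phi)$.
Thus $\lambda\le\lambda^*_\infty$.

{\bf Step 2: the lower limit.} Let $0<\lambda<\mu<\lambda^*_\infty$, let $\phi$
solve (\ref{limit}) with the parameter $\mu$, and put $f=\mu g(\phi)$. Since
$\phi$ is bounded and $g\ge g(0)>0$, we may fix $\eps>0$ so that
$\lambda g(\phi+\eps)\le f$.

By Lemmas~\ref{lem-lp} and~\ref{lem-linear}, the functions $w_A=G_Af\ge0$ are
uniformly bounded and converge to $G_\infty f=\phi$ in $L^2(\Omega)$. Hence they
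also converge in $L^n(\Omega)$. The defect
\[
d_A=\big(\lambda g(w_A+\eps)-f\big)_+
\le\lambda\,|g(w_A+\eps)-g(\phi+\eps)|\le C|w_A-\phi|
\]
therefore tends to zero in $L^n(\Omega)$. By Lemma~\ref{lem-lp} with $p=n$, we have
$0\le G_Ad_A\le\eps$ for all large $A$. For such $A$ the function
$\psi=G_A(f+d_A)$ satisfies $0\le\psi\le w_A+\eps$, and so
\[
\lambda g(\psi)\le\lambda g(w_A+\eps)\le f+d_A .
\]
Applying $G_A$ gives $\lambda G_Ag(\psi)\le\psi$. By Lemma~\ref{lem-super},
$\lambda^*(A)\ge\lambda$ for all large $A$. Hence
$\liminf_{A\to+\infty}\lambda^*(A)\ge\lambda^*_\infty$. $\Box$

\subsubsection*{Proof of Theorem~\ref{thm-infty}}

If $V=\{0\}$, then $\phi=0$ solves (\ref{limit}) for every $\lambda$, so
$\lambda^*_\infty=+\infty$. If $0\ne v\in V$, then $|v|\in V$, and testing
(\ref{Ginf}) with $|v|$ shows that $G_\infty1\ne0$. By Lemma~\ref{lem-linear},
$\|G_A1\|_2$ has a positive limit, so (\ref{upper}) bounds $\lambda^*(A)$ for large
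$A$. In both cases Theorem~\ref{thm-limit} completes the proof. $\Box$

\subsection{Cellular flows in the plane}

Let $n=2$ and $u=(\Psi_y,-\Psi_x)$, where $\Psi\in C^2(\bar\Omega)$ vanishes on
$\partial\Omega$ and has finitely many critical points in $\bar\Omega$. We assume
that the set $\{\Psi=0\}$, formed by the boundary and the separatrices, divides
$\Omega$ into finitely many cells $\cC_j$. We also assume that each cell contains
exactly one critical point of $\Psi$, a non-degenerate extremum. This covers the
flows of \cite{BKNR}, including those with saddles on $\partial\Omega$. Note that
$\Omega\cap\{\Psi=0\}$ has measure zero, being a $C^1$ curve near each of its
non-critical points.

\subsubsection*{The Freidlin problem}

Put $h=|\Psi|$ and $H_j=\max_{\cC_j}h$. For $0<s<H_j$ let
$\gamma_j(s)=\cC_j\cap\{h=s\}$, and define
\[
T_j(s)=\oint_{\gamma_j(s)}\frac{dl}{|\nabla\Psi|},\qquad
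p_j(s)=\oint_{\gamma_j(s)}|\nabla\Psi|\,dl .
\]
The Freidlin problem for the cell $\cC_j$ is
\begin{equation}\label{freidlin}
-(p_j\bar\phi')'=\lambda T_j\,g(\bar\phi)\ \hbox{ on $(0,H_j)$},\qquad
\bar\phi(0)=0,\qquad \bar\phi'\hbox{ bounded}.
\end{equation}
Its threshold $\bar\lambda_j^*$ is the supremum of the $\lambda$ for which it has a
non-negative solution.

\begin{thm}\label{thm-cell}
For a cellular flow, $\lim_{A\to+\infty}\lambda^*(A)=\min_j\bar\lambda^*_j$.
\end{thm}

We need two elementary facts about a cell. Let $x_j$ be its critical point. Near
$x_j$ the function $h$ is strictly concave, with $H_j-h\asymp|x-x_j|^2$ and
$|\nabla h|\asymp|x-x_j|$. So for $s$ close to $H_j$ the curve $\gamma_j(s)$ is
convex and lies at a distance of order $\sqrt{H_j-s}$ from $x_j$. As there is no
other critical point, the flow of $\nabla h/|\nabla h|^2$ carries this curve onto
all the others. The first fact follows: $\cC_j\setminus\{x_j\}$ has $C^1$
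coordinates $(h,\omega)\in(0,H_j)\times S^1$, in which $u$ is a non-vanishing
multiple of $\partial_\omega$. In particular, $p_j$ and $T_j$ are continuous and
positive.

The second fact is that
\begin{equation}\label{coef}
\lim_{s\uparrow H_j}p_j(s)=0,\qquad
\int_s^{H_j}T_j(r)\,dr\le Cp_j(s)\quad\hbox{ for $0<s<H_j$}.
\end{equation}
The integral here is the area of $\cC_j\cap\{h>s\}$. Near $H_j$, both this area and
$p_j(s)$ are comparable to $H_j-s$. For $s$ away from $H_j$, the curve
$\gamma_j(s)$ has diameter at least some fixed $d>0$. Cover the critical points of
$\Psi$ by open discs whose diameters add up to $d/2$. Outside these discs
$|\nabla\Psi|\ge c>0$, and the curve has length at least $d/2$ there. Thus
$p_j(s)\ge cd/2$, and (\ref{coef}) follows.

\subsubsection*{First integrals of a cellular flow}

The next lemma is the reason why the cells decouple.

\begin{lemma}\label{lem-V}
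Every $v\in V$ has the form $v=\bar v_j(h)$ in $\cC_j$, where $\bar v_j$ is locally
absolutely continuous on $(0,H_j)$ and $\bar v_j(0+)=0$. Conversely, if each
$\bar v_j$ is Lipschitz and vanishes at $0$, this formula defines an element of $V$.
\end{lemma}
{\bf Proof.} For $v\in V$ we have $\partial_\omega v=0$ in each cell, so
$v=\bar v_j(h)$ with $\bar v_j\in H^1_{\rm loc}(0,H_j)$. For small $\eps>0$ define
\[
v_\eps=\big(v-\bar v_j(\eps)\big){\bf 1}_{\{h>\eps\}}\ \hbox{ in each $\cC_j$},
\qquad v_\eps=0\ \hbox{ on $\{h=0\}$}.
\]
This is an $H^1$ function with compact support in $\Omega$, and
$\nabla v_\eps={\bf 1}_{\{h>\eps\}}\nabla v$. Since $\{h=0\}$ has measure zero in
$\Omega$, we have $\nabla v_\eps\to\nabla v$ in $L^2(\Omega)$ as $\eps\to0$. By the
Poincar\'e inequality, $v_\eps\to v$ in $L^2(\Omega)$. But $v-v_\eps$ equals the
constant $\bar v_j(\eps)$ on $\cC_j\cap\{h>\eps\}$, so $\bar v_j(\eps)\to0$.

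For the converse, the same functions $v_\eps$ belong to $V$. They converge to $v$
uniformly and their gradients converge in $L^2(\Omega)$, so $v\in V$. $\Box$

\subsubsection*{Proof of Theorem~\ref{thm-cell}}

We first compute $G_\infty f$ when $f=\bar f_j(h)$ in $\cC_j$, with each $\bar f_j$
bounded and continuous on $(0,H_j)$. By (\ref{coef}), the problem
\begin{equation}\label{ode}
-(p_j\bar q_j')'=T_j\bar f_j,\qquad \bar q_j(0)=0,\qquad \bar q_j'\hbox{ bounded}
\end{equation}
has exactly one solution, determined by
$p_j(s)\bar q_j'(s)=\int_s^{H_j}T_j\bar f_j$. By Lemma~\ref{lem-V}, the function
$q$ equal to $\bar q_j(h)$ in each $\cC_j$ belongs to $V$. For any $v\in V$, the
co-area formula, Fubini's theorem and the condition $\bar v_j(0+)=0$ give
\[
\int_{\cC_j}\nabla q\cdot\nabla v
=\int_0^{H_j}\bar v_j'(s)\int_s^{H_j}T_j(r)\bar f_j(r)\,dr\,ds
=\int_0^{H_j}T_j\bar f_j\bar v_j\,dr=\int_{\cC_j}fv .
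\]
The double integral converges absolutely, because of (\ref{coef}) and
$\int_0^{H_j}p_j|\bar v_j'|=\int_{\cC_j}|\nabla h||\nabla v|<\infty$. Summing over
the cells, we obtain $G_\infty f=q$.

A solution $\phi$ of (\ref{limit}) belongs to $V$, so it has the form
$\bar\phi_j(h)$ in each cell. For bounded non-negative continuous functions
$\bar\phi_j$, take $\bar f_j=\lambda g(\bar\phi_j)$ in (\ref{ode}). We see that
$\phi=\lambda G_\infty g(\phi)$ if and only if each $\bar\phi_j$ solves
(\ref{freidlin}). Thus (\ref{limit}) is solvable exactly when all the Freidlin
problems are.

The same equivalence with $\cC_j$ in place of $\Omega$, together with
Lemma~\ref{lem-super}, shows that the $j$-th Freidlin problem is solvable for every
$0\le\lambda<\bar\lambda_j^*$. Hence $\lambda^*_\infty=\min_j\bar\lambda^*_j$, and
Theorem~\ref{thm-limit} completes the proof. $\Box$

\end{document}
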